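\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\def\d{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\bX}{\mathbf X}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Risk diversification for large portfolios: an exact tail criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine when further diversification of a well-diversified portfolio of iid losses increases the loss in first-order stochastic dominance. Let the loss be nonnegative with a regular density $f$, and let $m(x)$ be its mean conditional on being at most $x$. We prove that the reverse diversification order holds on all portfolios with sufficiently small weights if and only if
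$$\liminf_{x\to\infty}\frac{(x^2f(x))'+2m(x)f(x)}{x^2f(x)^2}>-\infty .$$
The same condition characterizes the losses whose aggregate over sufficiently many periods satisfies the order for all weights. Infinite divisibility is not assumed, and the shape of the body of the distribution plays no role. The condition holds for every tail index below one, and it locates the exact boundary at tail index one. If the ratio tends to $-\infty$, then no diversification at all increases the loss in first-order stochastic dominance. We also obtain necessary and sufficient conditions for aggregates of risks with two heavy tails, where the Cauchy distributions form the only exceptional case, and for subordinators over long time horizons.
\end{abstract}

\section{Introduction}

Spreading an exposure over independent risks is the standard way to reduce risk. It has been known since \cite{F65} that this can fail when the mean is infinite, and infinite-mean models are fitted in practice, for instance to operational losses \citep{NEC06}. In such applications the evidence concerns the tail of the loss, while the body is usually modeled separately. It is therefore important to know what the tail alone implies about diversification.

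Two strong forms of adverse diversification have been studied. In the \emph{non-diversification phenomenon}, a convex combination of iid losses exceeds a single loss in first-order stochastic dominance. In the \emph{reverse diversification order}, the portfolio loss increases in this sense whenever the weights become more even in the majorization order. Both were obtained by \cite{I05} for positive stable laws. For infinite-mean Pareto laws, the first was proved by \cite{CEW25} and the second by \cite{CHWZ25}. Wider sufficient conditions for the first are given by \cite{M25}, \cite{ALO25}, \cite{CS26} and \cite{V25}. For the second, \cite{CHSZ26} showed that inverted concavity suffices. For a density $f$, this means that $x^2f(x)$ is increasing on the whole half-line.

These conditions restrict the entire distribution, and with good reason. \cite{M25} observed that no tail condition can guarantee non-diversification for all weights, and \cite{EE26} showed that the reverse diversification order can fail even for absolute stable laws of index below one. Necessary and sufficient conditions are known under infinite divisibility, when the order is required at every time horizon. They are due to \cite{CHSZ26} for compound Poisson processes and to \cite{LM26} for L\'evy processes that have bounded variation, or are symmetric without a Gaussian component. In their Section 6, \cite{LM26} also construct a compound Poisson process for which non-diversification fails at a short horizon but holds at long horizons, for two weights bounded away from zero. That example is our starting point. It raises the question of whether aggregation always removes the influence of the body and, if so, which property of the tail decides the outcome.

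We answer this question for distributions with regular densities, without assuming infinite divisibility. Our contributions are the following.
\begin{enumerate}
\item For nonnegative losses, one explicit tail condition is necessary and sufficient for the two phenomena to hold together on all portfolios whose largest weight is small. It is also necessary and sufficient for the loss aggregated over many periods to satisfy the reverse diversification order for all weights. In particular, both phenomena occur for every tail index below one.

\item For tails that do not oscillate, we prove an all-or-nothing alternative. Either every further diversification of a well-diversified portfolio increases the loss in first-order stochastic dominance, or no diversification of any portfolio does. At tail index one, the dividing line is a relative correction of order $x^{-1}\log x$ in the density, whose constant we identify.

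\item We solve the aggregated problem for risks with two heavy tails and for subordinators. In the two-sided case the right tail must be strictly heavier than the left tail, unless the distribution is exactly Cauchy.
\end{enumerate}

Our method is related to three lines of earlier work. Stochastic dominance between high convolution powers was studied by \cite{AN09} and \cite{F20}, whose sufficient conditions concern compactly supported laws. \cite{PST20} showed that suitably chosen independent noise can create first-order dominance. Our smoothing step is in their spirit, but here the noise must be found inside the portfolio itself, and it must work for all weights at once. Finally, truncated means are familiar from second-order expansions of the tails of sums; see \cite{OW86} and \cite{DLS10}. Those expansions concern thresholds tending to infinity, whereas our comparisons hold at every threshold.

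Section \ref{sec:notation} fixes notation and the regularity assumptions. Section \ref{sec:main} treats nonnegative losses, Section \ref{sec:two} treats two heavy tails, and Section \ref{sec:levy} treats subordinators. Section \ref{sec:conc} concludes. The proofs are collected in the Appendix.

\section{Notation and Preliminaries}\label{sec:notation}

We write $X\st Y$ if $\p(X>x)\le\p(Y>x)$ for all $x\in\R$. The words increasing and decreasing are used in the weak sense. Let $\Delta_n$ be the set of vectors in $[0,1]^n$ whose entries sum to one. For $\bt,\be\in\Delta_n$, we write $\bt\preceq\be$ if, for each $j$, the sum of the $j$ largest entries of $\bt$ is at most that of $\be$. We write $\bt\prec\be$ if, in addition, $\bt$ is not a permutation of $\be$. If $\bt\preceq\be$, then $\bt$ is obtained from $\be$ by finitely many \emph{$T$-transforms}, each of which moves two entries closer together and preserves their sum; see \cite{MOA11}.

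Let $X_1,X_2,\dots$ be iid copies of $X$, and put $\bt\cdot\bX=\sum_{i=1}^n\theta_iX_i$ and $S_k=X_1+\dots+X_k$. We study the inequalities
\begin{align}
X&\st\be\cdot\bX,\label{Sup}\\
\be\cdot\bX&\st\bt\cdot\bX.\label{Sub}
\end{align}
We say that $X$ \emph{satisfies the reverse diversification order} if \eqref{Sub} holds for all $n$ and all $\bt\preceq\be$ in $\Delta_n$. This implies \eqref{Sup} for all $\be$.

A function $f$ has a \emph{smooth tail} if, on some half-line $[r_0,\infty)$, it is positive and three times continuously differentiable, $xf(x)$ is decreasing, and
$$x^jf^{(j)}(x)=O(f(x)),\qquad j=1,2,3.$$
Suppose $X$ has a density $f$ of bounded variation on $\R$.
\begin{enumerate}[(a)]
\item We call $X$ \emph{one-sided regular} if $f$ vanishes on $(-\infty,0]$, is bounded away from zero on compact subsets of $(0,\infty)$ and has a smooth tail, and $x^\beta f(x)$ is increasing near $0$ for some $\beta\in[0,1)$.
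\item We call $X$ \emph{two-sided regular} if $f$ is bounded away from zero on compact sets, and both $f(x)$ and $f(-x)$ have smooth tails.
\end{enumerate}
The density may have jumps and any number of modes, and the tail need not be regularly varying. Since \eqref{Sup} and \eqref{Sub} are invariant under shifts of $X$, the endpoint $0$ in (a) is only a normalization. For a regular $X$ and large $|x|$ in its support, define
\begin{align}\label{kappa}
w(x)=x^2f(x),\qquad m(r)=\E\big[X\,\big|\,|X|\le r\big],\qquad
\kappa(x)=\frac{w'(x)+2m(|x|)f(x)}{f(x)\,w(|x|)}.
\end{align}

\section{Stochastic dominance for well-diversified portfolios}\label{sec:main}

Our main result is the following characterization.

\begin{theorem}\label{th:main}
Let $X$ be one-sided regular. The following statements are equivalent.
\begin{enumerate}[(i)]
\item There exists $\delta>0$ such that
$$X\st\be\cdot\bX\st\bt\cdot\bX$$
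for all $n$ and all $\bt\preceq\be$ in $\Delta_n$ with $\max_i\eta_i\le\delta$.
\item $S_k$ satisfies the reverse diversification order for all sufficiently large $k$.
\item $S_k$ satisfies the reverse diversification order for some $k\ge1$.
\item $\liminf_{x\to\infty}\kappa(x)>-\infty$.
\end{enumerate}
\end{theorem}

The number $\delta$ in (i) does not depend on $n$, and the weights may have very different orders of magnitude. Likewise, one value of $k$ in (ii) serves all $n$ and all weights, including weights arbitrarily close to a vertex of $\Delta_n$. Taking $k=1$ in (iii) shows that (iv) is necessary for $X$ itself to satisfy the reverse diversification order.

Inverted concavity requires $w'\ge0$ everywhere. Condition (iv) requires only $w'\ge-2mf-Kwf$ near infinity, for some constant $K$. It depends on the tail alone. Indeed, changing $f$ on a bounded set changes $m$ by $O(1)$ and $\kappa$ by $O(1/w)$, and $w$ is bounded away from zero at infinity under (iv) by Lemma \ref{le:w} in the Appendix. Thus the body affects the value of $\delta$, but not its existence.

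Since $xf(x)\to0$, $m(x)/x\to0$ and
$$\kappa(x)=\frac{1}{xf(x)}\left(2+\frac{xf'(x)}{f(x)}+\frac{2m(x)}{x}\right),$$
every tail index below one gives $\kappa(x)\to\infty$. This yields the next result.

\begin{corollary}\label{cor:rv}
Let $X$ be one-sided regular with $xf'(x)/f(x)\to-1-\alpha$, where $0\le\alpha<1$. Then (i) and (ii) of Theorem \ref{th:main} hold. In particular, for all sufficiently large $k$, all $n\ge k$ and all $\bt\in\Delta_n$ with $\max_i\theta_i\le1/k$,
$$X\st\frac{S_k}{k}\st\bt\cdot\bX\st\frac{S_n}{n}.$$
\end{corollary}

Hence the sample means are eventually stochastically increasing. Moreover, under a sufficiently tight position limit, the most concentrated admissible portfolio minimizes Value-at-Risk at every level, and the equally weighted portfolio maximizes it.

The next theorem describes the other side of the criterion.

\begin{theorem}\label{th:none}
Let $X$ be one-sided regular with $\kappa(x)\to-\infty$ as $x\to\infty$. Then \eqref{Sub} fails for every $n$ and every pair $\bt\prec\be$ in $\Delta_n$. In particular, \eqref{Sup} fails whenever $\max_i\eta_i<1$.
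\end{theorem}

Combining the two theorems gives the all-or-nothing alternative.

\begin{corollary}\label{cor:all}
Let $X$ be one-sided regular, and suppose $\kappa(x)$ has a limit in $[-\infty,\infty]$. Then (i)--(iv) of Theorem \ref{th:main} are also equivalent to each of the following statements.
\begin{enumerate}
\item[(v)] Inequality \eqref{Sup} holds for some $n$ and some $\be\in\Delta_n$ with $\max_i\eta_i<1$.
\item[(vi)] Inequality \eqref{Sub} holds for some $n$ and some $\bt\prec\be$ in $\Delta_n$.
\end{enumerate}
\end{corollary}

The limit exists whenever the tail of $f$ is a finite expression in powers, exponentials and logarithms. Such a function lies in a Hardy field, which can be enlarged to contain the primitives defining $m$, and every element of a Hardy field has a limit; see \cite{R83}.

\begin{example}\label{ex:1}
In (i) and (iv), the body is arbitrary subject to one-sided regularity.
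\begin{enumerate}[(i)]
\item Suppose $f(x)=c(x+s)^{-1-\alpha}$ for large $x$, where $s\in\R$ and $\alpha>0$. This covers a lognormal body spliced to a generalized Pareto tail. Then $\kappa\to\infty$ if $\alpha\le1$, and $\kappa\to-\infty$ if $\alpha>1$.
\item Let $X=|Y|$, where $Y$ is strictly stable with index $\alpha<1$ and is not totally skewed. The series expansion of the stable density shows that Corollary \ref{cor:rv} applies. So the order conjectured for these laws by \cite{CHSZ26}, and disproved by \cite{EE26}, does hold on well-diversified portfolios.
\item Let $\p(X>x)=(1-p)(1+x)^{-1}+p(1+x)^{-\gamma}$, with $0<p<1$ and $\gamma>1$. Then $\kappa\to\infty$ if $\gamma\ge2$, and $\kappa\to-\infty$ if $\gamma<2$. Thus an arbitrarily small finite-mean contamination of a Pareto law can destroy every nontrivial instance of \eqref{Sup} and \eqref{Sub}.
\item Suppose $f(x)=cx^{-2}(1+bx^{-1}\log x)$ for large $x$. Then $m(x)=c\log x+O(1)$ and $\kappa(x)=(2-b/c)\log x+O(1)$. The statements of Theorem \ref{th:main} hold if $b\le2c$, and Theorem \ref{th:none} applies if $b>2c$.
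\end{enumerate}
\end{example}

\section{Distributions with two heavy tails}\label{sec:two}

We now allow large gains as well as large losses. If $\kappa$ is bounded below in both tails, then the limits $w_\pm=\lim_{x\to\pm\infty}w(x)$ exist in $[0,\infty]$ by Lemma \ref{le:w}.

\begin{theorem}\label{th:two}
Let $X$ be two-sided regular. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S_k$ satisfies the reverse diversification order for all sufficiently large $k$.
\item $S_k$ satisfies the reverse diversification order for some $k\ge1$.
\item Either $X$ has a Cauchy distribution, with any location and scale, or
$$\liminf_{|x|\to\infty}\kappa(x)>-\infty\quad\text{and}\quad w_+>w_-.$$
\end{enumerate}
Moreover, if (iii) holds and $w_->0$, then there exists $\delta>0$ such that \eqref{Sub} holds for all $n$ and all $\bt\preceq\be$ in $\Delta_n$ with $\max_i\eta_i\le\delta$.
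\end{theorem}

For example, suppose $f(x)=c_\pm x^{-2}$ near $\pm\infty$. Then (i) holds if and only if $c_+>c_-$, whatever the body may be.

Theorem 2 of \cite{LM26} singles out the Cauchy process among symmetric L\'evy processes, using the order at all horizons. For regular distributions, Theorem \ref{th:two} gives such a rigidity from the order at a single horizon. It needs no infinite divisibility, and symmetry is replaced by the asymptotic condition $f(x)\sim f(-x)$.

\section{L\'evy processes over long time horizons}\label{sec:levy}

In this section $f$ denotes a L\'evy density, and we keep the notation $w(x)=x^2f(x)$.

\begin{theorem}\label{th:levy}
Let $\{X_t\}_{t\ge0}$ be a subordinator whose L\'evy density $f$ is positive and continuously differentiable on $(0,\infty)$ and has a smooth tail. Suppose $w$ is increasing near $0$. The following statements are equivalent.
\begin{enumerate}[(i)]
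\item $X_t$ satisfies the reverse diversification order for all sufficiently large $t$.
\item $X_t$ satisfies the reverse diversification order for some $t>0$.
\item $\displaystyle\liminf_{x\to\infty}\frac{w'(x)}{f(x)w(x)}>-\infty$.
\end{enumerate}
\end{theorem}

By Theorem 1 of \cite{LM26}, the order holds at all horizons if and only if $w'\ge0$ on $(0,\infty)$. Therefore every process in Theorem \ref{th:levy} that satisfies (iii) and has $w'<0$ somewhere violates the order at some horizon and satisfies it, for all weights, at all long horizons. Dependence on the horizon is thus a general feature of these processes.

The truncated mean is absent from (iii), and the difference matters. For the tail in Example \ref{ex:1}(iv), a large fixed number of claims satisfies the order if and only if $b\le2c$. For a continuously differentiable claim density with the same tail, a Poisson number of claims with a large mean satisfies it if and only if $b\le0$.

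\section{Conclusion}\label{sec:conc}

For regular nonnegative losses, adverse diversification of well-diversified portfolios is decided by the tail, through the single function $\kappa$. The same function governs losses aggregated over many periods. Together with a comparison of the two tails it governs two-sided risks, and after removal of the truncated mean it governs subordinators.

Three matters are not settled here. We do not give numerical values for $\delta$ or for the required horizon. We do not characterize the laws for which one can take $\delta=1$, a property that depends on the body. Finally, our assumptions exclude lattice laws, including the example of \cite{LM26}. Some restriction of this kind is unavoidable in statements covering all weights, since \cite{M26} showed that no nondegenerate lattice law satisfies \eqref{Sup} for all weights.

\section{Appendix}

The idea of the sufficiency proofs is as follows. Moving weight between two positions changes the survival function of their combined loss at a rate $h_a(x)$, which can be negative. We construct one compound Poisson variable whose addition makes all these rates nonnegative. We then show that the rest of the portfolio contains this variable as an independent summand. For necessity, we expand the rate at equal weights to second order.

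\subsection{Auxiliary results}

Throughout, $f$ is a regular probability density or a L\'evy density as in Theorem \ref{th:levy}. The latter is treated as one-sided. In the one-sided case, $f=0$ on $(-\infty,0]$, $w_-=0$, and statements about tails refer to the right tail. Constants $c,C>0$ may change from line to line. They never depend on $x$ or on the weight $a\in(0,1/2)$. We write $\asymp$ for equality up to such constants, and $h^-=\max(-h,0)$.

In each tail, $f$ decreases with $|x|$ and $xf(x)\to0$. Since $xf'(x)/f(x)$ is bounded, $f(y)\asymp f(x)$ when $|x|$ is large and $y/x$ stays in a compact subset of $(0,\infty)$. We call this property \emph{doubling}. Put
$$M_j(r)=\int_{-r}^r|y|^jf(y)\,\d y\quad(j=1,2),\qquad J(r)=\int_r^\infty yf(y)f(-y)\,\d y.$$
Then $M_1(r)=o(r)$. For large $r$, doubling gives
$$r^{j+1}f(\pm r)\le CM_j(r),\qquad M_j(2r)\le CM_j(r),\qquad J(r/2)\le CJ(r).$$
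For a probability density, we also have $|m(r)|\le CM_1(r)$ and $m(r)^2\le CM_2(r)$.

Let $g\ge0$ be integrable. We say that $Z$ \emph{has the factor} $\mathrm{CP}(g)$ if $Z$ is distributed as a sum of two independent variables, one of which is compound Poisson with L\'evy density $g$. In that case $Z$ also has the factor $\mathrm{CP}(g_1)$ whenever $0\le g_1\le g$. Part (i) of the next lemma is an elementary factorization, of a kind going back to \cite{C49}.

\begin{lemma}\label{le:cp}
\begin{enumerate}[(i)]
\item If $Z$ has a density $\rho$ with $g*\rho\le\rho$, then $Z$ has the factor $\mathrm{CP}(g)$.
\item Suppose $h^-$ is bounded and $h*g\ge h^-$. If $Z$ has the factor $\mathrm{CP}(g)$, then $\E h(x-Z)\ge0$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the function
$$e^{\int g}\sum_{j\ge0}\frac{(-1)^j}{j!}g^{*j}*\rho=e^{\int g}\sum_{j\ge0}\frac{g^{*2j}}{(2j)!}*\Big(\rho-\frac{g*\rho}{2j+1}\Big)$$
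is nonnegative and has integral one. Its convolution with the compound Poisson law $e^{-\int g}\sum_jg^{*j}/j!$ is $\rho$. For (ii), note that
$$\sum_{j\ge0}\frac{h*g^{*j}}{j!}=(h+h*g)+\sum_{j\ge2}\frac{(h*g)*g^{*(j-1)}}{j!}\ge0,$$
and convolve with the law of the other summand.
\end{proof}

Each of the lower bounds in Theorems \ref{th:main}(iv), \ref{th:two}(iii) and \ref{th:levy}(iii) implies
\begin{align}\label{weak}
w'(x)\ge-CM_1(|x|)f(x)\quad\text{for large }|x|.
\end{align}

\begin{lemma}\label{le:w}
Assume \eqref{weak}. Then the limits $w_+\in(0,\infty]$ and $w_-\in[0,\infty)$ exist, and $w(x)\le Cw(y)$ whenever $x\le y$ lie in the same tail. For some $r_0$ and all $r\ge r_0$,
$$f(-r)\le Cf(r),\qquad M_2(r)\le Crw(r),$$
$$\int_{r_0\le|y|\le r}\big(|w'(y)|+f(y)M_1(|y|)\big)\,\d y\le Cw(r).$$
\end{lemma}
\begin{proof}
We have $(\log w)'(x)\ge-CM_1(|x|)/x^2$, and $\int_1^\infty M_1(r)r^{-2}\,\d r=\int(|y|\wedge1)f(y)\,\d y<\infty$. So, in each tail, $\log w$ is an increasing function plus a function of bounded variation. This proves the first sentence. It also gives $w(y)\le Cw(r)$ for $r_0\le|y|\le r$, and hence the next two bounds. Finally, $f(y)M_1(|y|)\le Cw(r)M_1(|y|)/y^2$ on this range, and $|w'(y)|\le w'(y)+Cf(y)M_1(|y|)$.
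\end{proof}

For $0<a<1/2$ and $r>0$, define
$$\ell_a=\log\frac{1-a}{a},\qquad N_a(r)=\int_a^{1-a}w(r/b)\frac{\d b}{b}=\int_{r/(1-a)}^{r/a}vf(v)\,\d v.$$
Note that $\ell_a\asymp(1-2a)\log(2/a)$. Under \eqref{weak}, Lemma \ref{le:w} and the monotonicity of $w(x)/x$ give
\begin{align}\label{N}
N_a(r)\ge c\,\ell_aw(r)\ge c\,\ell_a,\qquad cN_a(r)\le N_a(s)\le\frac sr N_a(r),\qquad r_0\le r\le s.
\end{align}
The next lemma constructs the compound Poisson variable.

\begin{lemma}\label{le:kernel}
Assume \eqref{weak}. Let $h_a$, $0<a<1/2$, be locally integrable functions, each with a bounded negative part, and put $H_a(r)=\int_{-r}^rh_a$. Suppose that, for some $r_1\ge r_0$:
\begin{enumerate}
\item[(H1)] $h_a^-(x)\le Cf(x)N_a(|x|)$ for $|x|\ge r_1$;
\item[(H2)] $h_a^-(x)\le CN_a(r_1)$ for $|x|\le r_1$;
\item[(H3)] $H_a(r)\ge cN_a(r)$ for $r\ge r_1$.
\end{enumerate}
In the one-sided case, suppose also that, for some $\tau>0$:
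\begin{enumerate}
\item[(H4)] $h_a=0$ on $(-\infty,0]$, $h_a\ge0$ on $(0,2\tau]$, and $H_a(r)\ge cN_a(r_1)$ for $\tau\le r\le r_1$.
\end{enumerate}
Let $g_L(z)$ equal $1$ for $|z|\le L$, $f(z)/f(L)$ for $z>L$, and $f(z)/f(-L)$ for $z<-L$. In the one-sided case, set $g_L(z)=0$ for $z<\tau$ instead. Then there exist $L$ and $A$ such that $g=Ag_L$ satisfies $h_a*g\ge h_a^-$ for all $a$.
\end{lemma}
\begin{proof}
We omit the index $a$. Put $R=\sqrt L$ and $r=\max(L,|x|)$. In the one-sided case, assume for now that $x\ge L$. Until $L$ is fixed, constants do not depend on $L$, and $o(1)$ refers to $L\to\infty$, uniformly in $a$ and $x$.

By (H1)--(H3) and \eqref{N}, $\int_{-R}^Rh^-\le CN(R)\le CH(R)$, so $\int_{-R}^R|h|\le CH(R)$. Since $|(\log g_L)'|\le C/L$, we have $g_L(x-z)=(1+o(1))g_L(x)$ for $|z|\le R$. Hence
$$\int_{-R}^Rh(z)g_L(x-z)\,\d z\ge\tfrac12g_L(x)H(R).$$
By doubling, $g_L(x-z)\ge cg_L(x)$ for $|z|\le r/2$. We use this for the positive part of $h$ on $R<|z|\le r/2$, and (H1) for the negative part on $|z|>R$. This gives
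\begin{align}\label{kernel}
h*g_L(x)\ge cg_L(x)H(r/2)-C\int_{|z|>R}f(z)N(|z|)g_L(x-z)\,\d z.
\end{align}
The first term is at least $cg_L(x)N(r)$. Splitting the integral at $|z|=2r$ and using \eqref{N}, we bound it by $CN(r)(E_1+E_2)$, where
$$E_1=\int_{|z|>R}f(z)g_L(x-z)\,\d z,\qquad E_2=\frac1r\int_{|z|>2r}|z|f(z)g_L(-z)\,\d z.$$

We claim that $E_1+E_2=o(1)g_L(x)$. If $|x|\le2L$, then $g_L(x)\ge c$ and $E_1\le\int_{|z|>R}f=o(1)$. Let $|x|>2L$. Where $z/x\le1/2$ we have $g_L(x-z)\le Cg_L(x)$. Elsewhere $f(z)\le Cf(x)\le Cf(L)g_L(x)$. By Lemma \ref{le:w}, $\int_s^\infty f(-y)\,\d y\le Csf(-s)$ for large $s$. Hence $f(L)\int g_L\le CLf(L)+\int_L^\infty f=o(1)$, which proves the claim for $E_1$.

The term $E_2$ vanishes in the one-sided case. In the two-sided case, $J(r)\le rf(r)\int_r^\infty f(-y)\,\d y\le Cr^2f(r)f(-r)$, and so
$$E_2=\frac{J(2r)}{r}\Big(\frac1{f(L)}+\frac1{f(-L)}\Big)\le C\frac{rf(r)f(-r)}{f(-L)}\le CLf(L)\min\{g_L(r),g_L(-r)\}.$$
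The last step uses $rf(\pm r)\le Lf(\pm L)$. This proves the claim.

Now fix a large $L$. By \eqref{kernel}, $h*g_L(x)\ge cg_L(x)N(r)$. By (H1) and (H2), $h^-(x)\le Cg_L(x)N(r)$. This settles the values of $x$ considered so far.

It remains to treat $x<L$ in the one-sided case. There $h*g_L(x)=H(\max(x-\tau,0))$. For $x\le2\tau$, this is nonnegative and $h^-(x)=0$. For $2\tau<x<L$, it is at least $cN(r_1)$, while $h^-(x)\le CN(r_1)$. So a large $A$ works for all $x$ and $a$.
\end{proof}

In the next two lemmas $X$ is regular. Put $T_a=aX_1+(1-a)X_2$ and
$$w_y(u)=(u-y)^2f(u),\qquad u_b=y+\frac{x-y}{b}\quad(0<b\le1).$$
A prime on $w_y$ denotes the derivative in $u$. Define
\begin{align}\label{h}
h_a(x)=\int_\R vf(x+(1-a)v)f(x-av)\,\d v=\int\frac{f(y)}{x-y}\big[w_y(u_a)-w_y(u_{1-a})\big]\d y.
\end{align}
The last integral may be taken over $\{y<x\}$ or over $\{y>x\}$. To see this, split the first integral at $v=0$, and take as the new variable $y$ the smaller, respectively the larger, of the two arguments of $f$. For large $|x|$ we always use the range $y/x<1$. With $z=|x-y|$, the point $u_b$ then has the sign of $x$, and $|u_b|=|x|+z(1-b)/b$. Each $h_a$ is bounded, because $yf(y)$ is bounded and $|v|\le|x+(1-a)v|+|x-av|$. For large $|x|$, put
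\begin{align}\label{B}
B(x)=\int_{|y|<|x-y|}f(y)\,w_y'(x-y)\,\d y.
\end{align}

\begin{lemma}\label{le:rate}
For all $x$ and $0\le a_1\le a_2\le1/2$, we have $\int_0^{1/2}|h_a(x)|\,\d a\le1$ and
\begin{align}\label{rate}
\p(T_{a_2}>x)-\p(T_{a_1}>x)=\int_{a_1}^{a_2}h_a(x)\,\d a.
\end{align}
For $a\ge1/4$, we have $|h_a|\le C(1-2a)$ on $\R$. For large $|x|$, $h_a(x)/(1-2a)\to4B(2x)$ as $a\uparrow1/2$.
\end{lemma}
\begin{proof}
Let $\overline F(x)=\p(X>x)$. We start from a decomposition used in the proof of Theorem 1 of \cite{CHSZ26}. Distinguishing which of $X_1,X_2$ exceed $x$ gives
$$\p(T_a>x)=\overline F(x)^2+\int_{y<x}f(y)\big[\overline F(u_a)+\overline F(u_{1-a})\big]\d y.$$
Since $\overline F(u_b)=(x-y)^{-1}\int_0^bw_y(u_s)\,\d s$, Tonelli's theorem proves the first sentence.

Let $a\ge1/4$. For large $|x|$, \eqref{h} reads
$$h_a(x)=\int_a^{1-a}\int_{y/x<1}f(y)\,w_y'(u_b)\,\d y\,\frac{\d b}{b^2}.$$
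Here $|u_b-y|\le4z\le12|u_b|$, so $|w_y'(u_b)|\le C|u_b|f(u_b)\le C$. This gives the bound and, by dominated convergence, the limit.

For $x$ in a bounded set, use the range $y<x$ and put $\epsilon=a/(1-a)$. The measure $\sigma(\d u)=(1+|u|)|\d f|(u)+f(u)\,\d u$ is finite, and
$$z^{-1}|w_y(u_a)-w_y(u_{1-a})|\le C\sigma([x+\epsilon z,x+z/\epsilon]).$$
Since $f(x-z)\le C/z$, Fubini's theorem gives
$$|h_a(x)|\le C\int_{u>x}\int_{\epsilon(u-x)}^{(u-x)/\epsilon}\frac{\d z}{z}\,\sigma(\d u)\le C\ell_a\le C(1-2a).\qedhere$$
\end{proof}

\begin{lemma}\label{le:H}
Suppose $\kappa$ is bounded below in each tail and $w_+>w_-$. Then the functions \eqref{h} satisfy the hypotheses of Lemma \ref{le:kernel}. In the one-sided case, there also exists $a_0\in(0,1/2)$ such that $h_a\ge0$ on $\R$ for all $a\le a_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the main part of (H1).} Let $r=|x|$ be large. Split the last integral in \eqref{h} into $I_1+I_2+I_3$, over the ranges $|y|\le r/2$, $1/2<y/x<1$ and $y/x<-1/2$. Put $\bar m=m(r/2)$ and
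$$\lambda=(1-2a)\int_{r/2}^{2r/a}f(v)\,\d v\le1.$$
Doubling, applied separately for $a\le1/4$ and $a>1/4$, gives
$$c(1-2a)w(r)\le r\lambda\le CN_a(r).$$

Let $|y|\le r/2$, and let $u$ lie between $u_{1-a}$ and $u_a$, so that $r\le|u|\le2r/a$. By \eqref{kappa}, $w'(u)/w(u)\ge-[2m(|u|)+Cw(|u|)]/u^2$. Also, $|m'(v)|\le Cv(f(v)+f(-v))\le Cvf(v)$. Therefore
\begin{align*}
(\log w_y)'(u)&=\frac{w'(u)}{w(u)}+\frac{2y}{u(u-y)}\\
&\ge\frac1{u^2}\Big[2(y-\bar m)-\frac{Cy^2}{r}-C\int_{r/2}^{|u|}vf(v)\,\d v\Big].
\end{align*}
With $t=y/x$, the integral of $u^{-2}$ over this interval is
$$\gamma(y)=\frac1{|u_{1-a}|}-\frac1{|u_a|}=\frac{(1-2a)(1-t)}{r(1-at)(1-(1-a)t)}.$$
The integral of $u^{-2}\int_{r/2}^{|u|}vf(v)\,\d v$ is at most $C\lambda$. This follows from Fubini's theorem if $a\le1/4$, and from $\gamma(y)\le C(1-2a)/r$ if $a>1/4$. Hence the integral of $(\log w_y)'$ over the interval is at least
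$$\Lambda(y)=2\gamma(y)(y-\bar m)-C(1-2a)y^2/r^2-C\lambda,$$
and $|\Lambda(y)|\le C$. Since $e^s-1\ge1-e^{-s}$, for either sign of $x$ we obtain
$$\frac{w_y(u_a)-w_y(u_{1-a})}{x-y}\ge\frac{w_y(u_{1-a})}{z}\big(1-e^{-\Lambda(y)}\big)\ge\frac{w_y(u_{1-a})}{z}\big(\Lambda(y)-C\Lambda(y)^2\big).$$
The factor $w_y(u_{1-a})/z=zf(u_{1-a})/(1-a)^2$ is of order $rf(x)$. Its product with $\gamma(y)$ equals $G(1+O(|y|/r))$, where $G\le C(1-2a)f(x)$ does not depend on $y$. The leading term integrates to zero, because $\int_{|y|\le r/2}(y-\bar m)f(y)\,\d y=0$. Using $\bar m^2\le CM_2(r)\le Crw(r)$ for the other terms, we get
\begin{align}\label{I1}
I_1\ge-Cf(x)\big[(1-2a)M_2(r)/r+r\lambda\big]\ge-Cf(x)\,r\lambda.
\end{align}

\emph{Step 2: the rest of (H1).} For $b\in[1/4,3/4]$ we have $|\partial_b\log w_y(u_b)|\le C$. We use this when $a\ge1/4$, and we drop the positive term in \eqref{h} when $a<1/4$.

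For $x>0$, the integrand is then at least $-C(1-2a)f(y)zf(r+az)$. Hence $I_2\ge-C(1-2a)f(r)w(r)$. On the range of $I_3$ we have $f(y)\le Cz^{-2}$ and $f(r+az)\le rf(r)/(r+az)$, so
$$I_3\ge-C(1-2a)f(r)\int_r^\infty\frac{r\,\d z}{z(r+az)}\ge-Cf(r)\ell_a.$$

For $x<0$, the integrand is at least $-C(1-2a)f(y)w_y(u_a)/z$. By Lemma \ref{le:w},
$$\frac{w_y(u_a)}{z}=\frac{z\,w(u_a)}{(ar+(1-a)z)^2}\le\frac{Cw(x)}{ar+z}.$$
Since $w(x)\le C$, this gives $I_2\ge-Cf(x)\ell_a$. Since $\int_{r/2}^\infty y^{-1}f(y)\,\d y\le Cf(r)$, it also gives $I_3\ge-C(1-2a)w(x)f(r)=-C(1-2a)f(x)w(r)$. Together with \eqref{I1} and \eqref{N}, these bounds prove (H1).

\emph{Step 3: (H2), for any fixed $r_1$.} For $a\ge1/4$, use Lemma \ref{le:rate} and \eqref{N}. For $a<1/4$ and $|x|\le r_1$, dropping the positive term on the range $y<x$ gives
$$h_a^-(x)\le C\int_0^\infty\frac{z\,\d z}{(1+z)^2(1+az)}\le C\ell_a.$$

\emph{Step 4: (H3).} The first formula in \eqref{h} gives $H_a(r)=\E[X_1-X_2;\,|T_a|\le r]$. Exchanging $X_1$ and $X_2$ on the event $\{X_1<X_2\}$ yields
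\begin{align}\label{Hsplit}
H_a(r)=\E\big[X_1-X_2;\,|T_a|\le r<T_{1-a}\big]-\E\big[X_1-X_2;\,T_a<-r,\ |T_{1-a}|\le r\big],
\end{align}
where $X_1>X_2$ on both events. In the first term, put $x=r$, $X_2=y$ and $X_1=u_b$, and keep only $|y|\le\sqrt r$. The term is at least
$$\int_{|y|\le\sqrt r}f(y)\int_a^{1-a}w_y(u_b)\frac{\d b}{b}\,\d y=(1+o(1))N_a(r)$$
as $r\to\infty$, uniformly in $a$.

The second term vanishes in the one-sided case. Otherwise put $x=-r$, $X_1=y>-r$, $X_2=u_b$ and $z=y+r$. The event requires $a\le b\le1-a$ and $az/b\ge z-2r$. The integrand with respect to $f(y)\,\d y\,\d b/b$ is
$$w_y(u_b)=w(u_b)\Big(\frac{z}{br+(1-b)z}\Big)^2.$$
The ratio in parentheses is at most $4$. This is clear if $z\le4r$. If $z>4r$, then $b\le\min(2a,1-a)\le2/3$, and it follows again. The ratio is $1+o(1)$ for $|y|\le\sqrt r$. As $u_b\le-r$, the second term is at most $(w_-+o(1))\ell_a$. Since $N_a(r)\ge\ell_a\inf_{u\ge r}w(u)$ and $w_+>w_-$, (H3) holds for a large $r_1$.

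\emph{Step 5: (H4).} In the one-sided case, $w$ increases near $0$ and $w(0+)=0$. Moreover, $w$ is bounded away from zero on $[s,\infty)$ for each $s>0$. So we can choose $\tau>0$ such that
\begin{align}\label{tau}
w(v)\le w(u)\quad\text{whenever }0<v\le4\tau\text{ and }u\ge v.
\end{align}
For $0<y<x\le2\tau$ we have $u_{1-a}\le4\tau$. Since $w_y(u)=(1-y/u)^2w(u)$, it follows that $w_y(u_a)\ge w_y(u_{1-a})$, and so $h_a(x)\ge0$. For $x=r\in[\tau,r_1]$, keep only $y\le\tau/2$ in the first term of \eqref{Hsplit}. There $w_y(u_b)\ge w(u_b)/4\ge cw(r_1/b)$, so $H_a(r)\ge cN_a(r_1)$.

\emph{Step 6: small $a$ in the one-sided case.} Let $a<1/4$ and $x\ge r_1$, and put $Q=\int_{x/2}^{2x/a}vf(v)\,\d v\ge cw(x)\log(1/a)$. The positive term that we dropped from $I_2$ is at least
$$f(x)\int_0^{x/2}\frac z{a^2}f(x+z/a)\,\d z=f(x)\int_0^{x/(2a)}vf(x+v)\,\d v\ge cf(x)Q.$$
By Steps 1 and 2, $h_a(x)\ge f(x)[cQ-Cx\int_{x/2}^{2x/a}f]$. For any $K\ge1$, splitting the integral at $Kx$ gives $x\int_{x/2}^{2x/a}f\le CKw(x)+Q/K$. Choosing $K$ large and then $a$ small gives $h_a\ge0$ on $[r_1,\infty)$.

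For $x\in[2\tau,r_1]$, use the range $0<y<x$ in \eqref{h}. The negative term is bounded. The positive term is at least $c\int_0^{\tau(1-a)/a}vf(x+v)\,\d v$, which tends to infinity uniformly as $a\downarrow0$, because $w_+>0$. Step 5 covers $x\le2\tau$.
\end{proof}

The last lemma gives necessity. In the L\'evy case we put $B=w'$ and $m=0$, so that $\kappa$ becomes the ratio in Theorem \ref{th:levy}(iii).

\begin{lemma}\label{le:nec}
Let $Z$ have a density $\rho$ with $\rho\le Cf$ outside a compact set. Let $\widetilde B$ be locally integrable and equal to $B$ outside a compact set. If $\E\widetilde B(x-Z)\ge0$ for all $x$, then $\kappa$ is bounded below in each tail.
\end{lemma}
\begin{proof}
We write the proof for a probability density. In the L\'evy case, the integration over $y$ in \eqref{B} is replaced by evaluation at $y=0$, and nothing else changes. Let $r=|x|$ be large, and put
$$V(x)=w'(x)+2m(r)f(x),\qquad\mathcal E(x)=f(x)M_2(r)/r+J(r).$$
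For large $|u|$ and $|y|\le|u|$, we have $|w_y'(u)|\le C|u|f(u)$. In particular, $|B(x)|\le Crf(x)$.

\emph{Step 1: small values of $Z$.} We have $w_y'(u)=w'(u)-2y(uf(u))'+y^2f'(u)$ and $(xf(x))'=w'(x)/x-f(x)$. So, for $|y|,|z|\le r/4$, Taylor's formula gives
\begin{align}\label{taylor}
w_y'(x-y-z)=\Big(1-\frac{2y}{x}\Big)w'(x)-(y+z)w''(x)+2yf(x)+O\Big(\frac{(y^2+z^2)f(x)}{r}\Big).
\end{align}
For $|z|\le r/4$, the range $|y|>r/4$ contributes $O(\mathcal E(x))$ to $B(x-z)$. Indeed, the values of $y$ with the sign of $x$ satisfy $|y|\le r$ and contribute $O(r^2f(x)^2)$. For the others, $u=x-z-y$ satisfies $|u|f(u)\le|y|f(-y)$, and they contribute $O(J(r/4))$. Taking $z=0$, we obtain
\begin{align}\label{Bbound}
|B(x)|\le C\big(|w'(x)|+f(x)M_1(r)+J(r)\big).
\end{align}

Put $\bar y=m(r/4)$, $\bar z=\E[Z\mid|Z|\le r/4]$ and $\xi=x-\bar y-\bar z$. Both $\bar y$ and $\bar z$ are $o(r)$. Their squares and $\E[Z^2;\,|Z|\le r]$ are $O(M_2(r))$. Also, $|m(|\xi|)-\bar y|\le CM_2(r)/r$. Hence
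$$V(\xi)=w'(x)-(\bar y+\bar z)w''(x)+2\bar yf(x)+O(\mathcal E(x)).$$
The explicit part of \eqref{taylor} is affine in $(y,z)$. At $(\bar y,\bar z)$ it equals $(1-2\bar y/x)V(\xi)+O(\mathcal E(x))$. Integrating \eqref{taylor} therefore gives
$$\E\big[\widetilde B(x-Z);\,|Z|\le r/4\big]=(1+o(1))V(\xi)+O(\mathcal E(x)).$$

\emph{Step 2: large values of $Z$.} Consider $\int|\widetilde B(y)|\rho(x-y)\,\d y$ over $|x-y|>r/4$. The range $|y|\le r/2$ contributes at most $Cf(x)\int_{-r/2}^{r/2}|\widetilde B|$. Let $|y|>r/2$. If $y$ and $x-y$ have the same sign, both lie between $x/4$ and $x$, and the contribution is $O(r^2f(x)^2)$. Otherwise $|x-y|\ge|y|/5$, so $\rho(x-y)\le Cf(-y)$, and the contribution is $O(J(r/2))$.

The hypothesis now gives a lower bound on $V(\xi)$. The map $x\mapsto\xi$ is continuous and $\xi/x\to1$, so its range contains all sufficiently distant points of each tail. By doubling, for all large $|x|$,
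\begin{align}\label{V}
V(x)\ge-C\Big(f(x)\int_{-r}^r|\widetilde B|+\mathcal E(x)\Big).
\end{align}

\emph{Step 3: two applications of \eqref{V}.} First use the crude bound $\int_{-r}^r|\widetilde B|\le CM_1(r)$. It gives $w'(x)\ge-Cf(x)M_1(r)-CJ(r)$. In the one-sided case $J=0$. In the two-sided case $J(r)\le rf(-r)\p(X>r)$, so $w'(-r)\ge-o(1)w(-r)/r$. Thus $r^{3/2}f(-r)$ is eventually decreasing, and
$$J(r)\le2r^2f(r)f(-r)\le Cf(x)M_2(r)/r\le Cf(x)M_1(r).$$
Therefore \eqref{weak} holds in both cases. By Lemma \ref{le:w} and \eqref{Bbound}, we now have $\mathcal E(x)\le Cf(x)w(r)$ and $\int_{-r}^r|\widetilde B|\le Cw(r)$. A second application of \eqref{V} gives $V(x)\ge-Cf(x)w(r)$, as required.
\end{proof}

\subsection{Proofs}

\noindent{\bf Proof of Theorem \ref{th:main}.}
(i) $\Rightarrow$ (ii). Let $k\ge1/\delta$. A convex combination of copies of $S_k/k$ is a convex combination of copies of $X$, in which each weight is split into $k$ equal parts. This splitting preserves majorization and makes all weights at most $\delta$. The implication (ii) $\Rightarrow$ (iii) is trivial.

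(iii) $\Rightarrow$ (iv). This argument also applies to two-sided regular $X$. Put $\Gamma_a=\int_a^{1/2}h_b\,\d b$. By (iii), a sum of $k$ copies of $T_a$ is stochastically smaller than a sum of $k$ copies of $T_{1/2}$. Replacing the summands one at a time and using \eqref{rate}, we get
$$\sum_{j=0}^{k-1}\E\,\Gamma_a(x-Z_{a,j})\ge0,$$
where $Z_{a,j}$ is an independent sum of $j$ copies of $T_a$ and $k-1-j$ copies of $T_{1/2}$. As $a\uparrow1/2$, the law of $Z_{a,j}$ converges in total variation to that of $S_{2k-2}/2$.

By Lemma \ref{le:rate}, $\Gamma_a(x)/(1-2a)^2$ is uniformly bounded and converges to $B(2x)$ for large $|x|$. Let $\widetilde B$ equal $B$ outside a large compact interval and a large constant on it. Fatou's lemma gives $\E\widetilde B(x-S_{2k-2})\ge0$ for all $x$. The same then holds with $Z=S_{2k-1}$ in place of $S_{2k-2}$.

If $2k-1$ numbers sum to $x$, one of them has the sign of $x$ and modulus at least $|x|/(2k)$. By doubling, the density of $Z$ is thus at most $Cf(x)$ for large $|x|$. Lemma \ref{le:nec} gives (iv).

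(iv) $\Rightarrow$ (i). Here $w_+>0=w_-$. Lemmas \ref{le:kernel} and \ref{le:H} provide $g=Ag_L$ with $h_a*g\ge h_a^-$ for all $a$. By Lemma \ref{le:cp}(ii) and \eqref{rate},
\begin{align}\label{mono}
T_{a_1}+Z\st T_{a_2}+Z,\qquad0\le a_1\le a_2\le1/2,
\end{align}
for every $Z$ that is independent of $(X_1,X_2)$ and has the factor $\mathrm{CP}(g)$.

We claim that there exists $\varepsilon>0$ such that
\begin{align}\label{factor}
sX\text{ has the factor }\mathrm{CP}\big(\varepsilon\min(s,1)\,g\big)\quad\text{for every }s>0.
\end{align}
Let $\widetilde g=g+A\id_{[0,\tau)}$, which is decreasing on $[0,\infty)$, and put $k_s(y)=\min(s,1)\,s\,\widetilde g(sy)$. By Lemma \ref{le:cp}(i) and scaling, it suffices to prove $k_s*f\le Cf$ with $C$ independent of $s$.

We have $\int k_s\le\int\widetilde g$. We also have $k_s(y)\le C\widetilde g(y)\le Cf(y)$ for $y\ge1$. For $s\ge1$ this follows from the eventual decrease of $yf(y)$. For $s<1$ it follows from Lemma \ref{le:w}, which shows that $y^2\widetilde g(y)$ is increasing up to a constant factor. Hence, for $x\ge2$,
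\begin{align}\label{conv}
k_s*f(x)\le\Big(\int k_s\Big)\sup_{u\ge x/2}f(u)+\sup_{y\ge x/2}k_s(y)\le Cf(x).
\end{align}
For $0<v\le x\le2$, regularity gives $f(v)\le C(x/v)^\beta f(x)$. Since $\beta<1$ and $k_s$ is decreasing, splitting the convolution at $x/2$ gives
$$k_s*f(x)\le Cf(x)\Big(\int k_s+xk_s(x/2)\Big)\le Cf(x).$$
This proves \eqref{factor}.

Choose $\delta_1>0$ with $\varepsilon(1-2\delta_1)\ge2\delta_1$. Let $\bt\preceq\be$ with $\max_i\eta_i\le\delta_1$. A $T$-transform does not increase the largest weight. So, to prove \eqref{Sub}, we may assume that the vectors differ only in their first two entries, with common sum $s\in(0,2\delta_1]$. Put $Z=\sum_{i\ge3}(\eta_i/s)X_i$. Since
$$\sum_{i\ge3}\min(\eta_i/s,1)\ge\sum_{i\ge3}\frac{\eta_i}{2\delta_1}\ge\frac1\varepsilon,$$
\eqref{factor} shows that $Z$ has the factor $\mathrm{CP}(g)$. Multiplying \eqref{mono} by $s$ gives \eqref{Sub}.

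Finally, Lemma \ref{le:H} and \eqref{rate} give $X\st T_{a_0}$. Iterating $j$ times gives $X\st\boldsymbol\zeta\cdot\bX$, where $\boldsymbol\zeta\in\Delta_{2^j}$ has largest entry $(1-a_0)^j$. Fix $j$ with $(1-a_0)^j\le\delta_1$, and put $\delta=2^{-j}\le\delta_1$. If $\max_i\eta_i\le\delta$, then, after padding with zeros, $\be\preceq(2^{-j},\dots,2^{-j})\preceq\boldsymbol\zeta$. Hence $X\st\boldsymbol\zeta\cdot\bX\st\be\cdot\bX\st\bt\cdot\bX$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:none}.}
Since $\kappa\to-\infty$, the function $w$ eventually decreases to a limit $w_+\in[0,\infty)$. Fix $\bt\prec\be$. In this proof, constants may depend on these vectors.

\emph{Case 1: $w_+=0$.} Then $x\overline F(x)\to0$. For $R>0$,
$$\min(\bt\cdot\bX,R)\le\sum_{\theta_i>0}\theta_i\min(X_i,R/\theta_i),\qquad\min(\be\cdot\bX,R)\ge\sum_i\eta_i\min(X_i,R).$$
Taking expectations gives
$$\int_0^R\big[\p(\bt\cdot\bX>x)-\p(\be\cdot\bX>x)\big]\d x\le\sum_{\theta_i>0}\theta_i\int_R^{R/\theta_i}\overline F(x)\,\d x,$$
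and the right side tends to $0$ as $R\to\infty$. So \eqref{Sub} would force equality in distribution. However, $b\mapsto\log\E e^{-bX}$ is strictly convex, and thus $\E e^{-\bt\cdot\bX}<\E e^{-\be\cdot\bX}$. Hence \eqref{Sub} fails.

\emph{Case 2: $w_+>0$.} Then $f(x)\asymp x^{-2}$. For large $x$, put $y=m(x/2)=O(\log x)$. Define $\phi(b)=\overline F(u_b)$ for $0<b\le1$, and $\phi(0)=0$. This function is continuous on $[0,1]$.

If $\bt\cdot\bX>x$, then $X_i>x$ for some $i$ with $\theta_i>0$. Outside an event of probability $O(x^{-2})$, all other $X_j$ are then at most $x/2$. Given the latter event, $\bt\cdot\bX>x$ is equivalent to $X_i>U_i$, where $U_i=(x-\sum_{j\ne i}\theta_jX_j)/\theta_i\ge x$. The conditional mean of $U_i$ is $u_{\theta_i}$, and its conditional variance is $O(x)$. Since $\overline F''(u)=O(u^{-3})$ and the conditioning event has probability $1-O(1/x)$,
$$\p(\bt\cdot\bX>x)=\sum_i\phi(\theta_i)+O(x^{-2}).$$
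The same holds for $\be$.

Next, $\phi''(b)=-w_y'(u_b)/b^2$. For $u\ge x$ we have $m(u)\ge y$, so
$$\frac{w_y'(u)}{w_y(u)}=\frac{\kappa(u)w(u)-2m(u)}{u^2}+\frac{2y}{u(u-y)}\le\frac{\kappa(u)w(u)+O(y^2/x)}{u^2}.$$
Also $w_y(u_b)\ge c$ and $bu_b\le x$. Therefore $\phi''\ge2\omega(x)/x^2$ on $(0,1]$, where $\omega(x)\to\infty$. Applying majorization to the convex function $\phi(b)-\omega(x)b^2/x^2$, we obtain
$$\p(\be\cdot\bX>x)-\p(\bt\cdot\bX>x)\ge\frac{\omega(x)}{x^2}\Big(\sum_i\eta_i^2-\sum_i\theta_i^2\Big)-\frac C{x^2}.$$
This is positive for large $x$, so \eqref{Sub} fails. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:two}.}
(iii) $\Rightarrow$ (i). For Cauchy laws, \eqref{Sub} is an equality in distribution. Otherwise, Lemmas \ref{le:kernel} and \ref{le:H} provide $g$, and \eqref{mono} holds as before. Put $k_s(y)=\min(s,1)\,s\,g(sy)$. For $s\in[1/2,1]$, doubling gives $k_s(y)\le Cf(y)$ for $|y|\ge1$. The estimate \eqref{conv} and its mirror image give $k_s*f\le Cf$ for $|x|\ge2$. For $|x|\le2$ this holds because $f$ is bounded, and bounded away from zero there. Hence \eqref{factor} holds for $s\in[1/2,1]$.

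By $T$-transforms, it suffices to compare two-term combinations of copies of $S_k$. These are sums of $k$ copies of $T_{a_1}$ and of $T_{a_2}$, with $a_1\le a_2\le1/2$. Replace the summands one at a time. Each of the other $k-1$ summands contains a copy of $X$ with weight in $[1/2,1]$. So their sum has the factor $\mathrm{CP}(g)$ once $k-1\ge2/\varepsilon$, and \eqref{mono} proves (i).

If $w_->0$, then $y^2g(y)$ increases with $|y|$ up to a constant factor on both half-lines. So $k_s(y)\le Cf(y)$ for $|y|\ge1$ and all $s>0$, and \eqref{factor} holds for all $s>0$. The argument with $\delta_1$ in the proof of Theorem \ref{th:main} then gives the last assertion of the theorem.

(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). The proof of Theorem \ref{th:main} shows that $\kappa$ is bounded below in both tails. Suppose $w_+\le w_-$. We show that $X$ is Cauchy. By Lemma \ref{le:w}, $w$ is bounded, so $M_1(r)=O(\log r)$ and $w'(x)\ge-Cx^{-2}\log|x|$. Integrating over both tails gives $w(r)-w(-r)\le Cr^{-1}\log r$. The derivative of $\E[X;\,|X|\le r]$ is $(w(r)-w(-r))/r$, so this truncated mean is bounded above. Since $\p(|X|>r)=O(1/r)$, truncation and Chebyshev's inequality show that $S_j/j-\E[X;\,|X|\le j]$ is tight. Hence $S_j/j$ is bounded above in probability.

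Let $Y=S_k/k$, and let $\overline Y_j$ be the mean of $j$ iid copies of $Y$. By (ii), $\overline Y_j$ is stochastically increasing in $j$. It therefore converges in distribution to a real variable $W$ with $Y\st W$. Since $\overline Y_{ij}$ is the mean of $j$ copies of $\overline Y_i$, the mean $\overline W_j$ has the law of $W$ for every $j$. Thus $W$ is strictly $1$-stable, so it is Cauchy or constant; see Section 14 of \cite{S99}.

Couple $Y\le W$ and take iid copies of the pair. By the law of large numbers, $\overline W_j-\overline Y_j\to\E[W-Y]\in[0,\infty]$ almost surely. Both means converge in distribution to $W$, so $\E[W-Y]=0$. Hence $Y$ has the law of $W$, and it is Cauchy because it has a density. Taking the continuous $k$th root of the characteristic function of $S_k$ shows that $X$ is Cauchy. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:levy}.}
We may assume that the drift is zero. Let $Y_a=aX_t+(1-a)X_t'$, where $X_t'$ is an independent copy of $X_t$. By $T$-transforms, $X_t$ satisfies the reverse diversification order if and only if $Y_a$ is stochastically increasing in $a\in(0,1/2]$; the value $a=0$ follows by weak convergence. In this proof, put $h_a=0$ on $(-\infty,0]$ and
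$$h_a(x)=\frac{w(x/a)-w(x/(1-a))}{x}=\int_a^{1-a}w'(x/b)\frac{\d b}{b^2},\qquad x>0.$$
Let $\psi(s)=\int_0^\infty(1-e^{-sx})f(x)\,\d x$. The Laplace transform of $h_a$ is $\psi'(as)-\psi'((1-a)s)$. That of $\p(Y_a>\cdot)$ is $s^{-1}(1-e^{-t\psi(as)-t\psi((1-a)s)})$. Differentiating the latter in $a$ and using uniqueness of Laplace transforms, we obtain
\begin{align}\label{levyrate}
\p(Y_{a_2}>x)-\p(Y_{a_1}>x)=t\int_{a_1}^{a_2}\E h_a(x-Y_a)\,\d a\quad\text{for almost every }x,
\end{align}
whenever $0<a_1\le a_2\le1/2$.

(iii) $\Rightarrow$ (i). We check the hypotheses of Lemma \ref{le:kernel}. Direct integration gives $H_a(r)=N_a(r)$ for all $r>0$, which proves (H3). Choosing $\tau$ as in \eqref{tau} gives (H4). On $[2\tau,r_1]$ we have $h_a^-\le C(1-2a)$, which gives (H2). For large $x$, the bound $(\log w)'\ge-Cf$ yields
$$h_a^-(x)\le C\,\frac{w(x/(1-a))}{x}\int_{x/(1-a)}^{x/a}f(v)\,\d v\le Cf(x)N_a(x),$$
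which is (H1).

The function $g$ from Lemma \ref{le:kernel} is supported on $[\tau,\infty)$ and satisfies $g\le Cf$. The L\'evy density of $Y_a$ is at least $tf(x/(1-a))$, which is at least $ctf(x)$ on $[\tau,\infty)$. So, for all large $t$, every $Y_a$ has the factor $\mathrm{CP}(g)$. Lemma \ref{le:cp}(ii), \eqref{levyrate} and right-continuity prove (i).

(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). Let $U$ be uniform on $[0,1]$ and independent of everything else. By \eqref{levyrate}, $\int_a^{1/2}\E h_b(x-Y_b-U/2)\,\d b\ge0$ for all $x$ and $a$. The function $w'$ is the sum of an integrable function with compact support and a continuous function vanishing at infinity. So, as $b\uparrow1/2$, the difference $h_b/(1-2b)-4w'(2\,\cdot)$ is the sum of a function tending to $0$ in $L^1$ and one tending to $0$ uniformly. The density of $Y_b+U/2$ is bounded by $2$ and converges in $L^1$ to that of $Z/2$, where $Z=X_{2t}+U$. Hence $\E w'(x-Z)\ge0$ for all $x$.

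It remains to bound the density of $Z$. Let $f_1=f\id_{[1,\infty)}$. Doubling gives $f_1*f_1\le Cf_1$, so $f_1^{*j}\le C^{j-1}f_1$. Thus the law of the sum of the jumps of size at least $1$ is bounded by a unit mass at zero plus $Cf_1(x)\,\d x$. The sum of the smaller jumps has all exponential moments. After adding $U$, it therefore has a density bounded by $Ce^{-x}$. Since $f$ is bounded below by a power of $x$ at infinity, the density of $Z$ is at most $Cf(x)$ for large $x$. Lemma \ref{le:nec}, with $\widetilde B=w'$, gives (iii). \qed

\end{document}
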